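# An elementary proof of the oracle inequalities for robust matrix completion

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the oracle inequalities of Elsener and van de Geer for nuclear-norm penalized matrix completion with the Huber and absolute losses. It covers both their deterministic and their high-probability results. One estimate on a 2×2 determinant, together with Markov's inequality, replaces the matrix Bernstein inequality, the Talagrand–Bousquet inequality and peeling. The same proof gives a sharp oracle inequality for the absolute loss, which they left open, and removes the logarithm from the rate.

## 1. Statements

### Setting

Let $q\le p$ and $d=p+q$, and let $\mathcal B=\{A\in\mathbb R^{p\times q}:\max_{ij}|A_{ij}|\le\eta\}$. We write $\|\cdot\|$, $\|\cdot\|_F$, $\|\cdot\|_*$ for the operator, Frobenius and nuclear norms, and $\langle\cdot,\cdot\rangle$ for the trace inner product. We observe
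$$Z_k=(X_k,Y_k),\qquad Y_k=\langle X_k,B^*\rangle+\xi_k,\qquad k=1,\dots,n.$$
Here $B^*\in\mathcal B$, and the $X_k$ are i.i.d. uniform on the matrix units $e_ie_j^T$. The errors $\xi_k$ are i.i.d. with distribution function $F$ and are independent of the $X_k$. Elsener and van de Geer [1] assume $n\le pq$ in all their results.

For an $L$-Lipschitz loss $\rho$ put
$$R_n(A)=\frac1n\sum_{k=1}^n\big[\rho(Y_k-\langle X_k,A\rangle)-\rho(\xi_k)\big],\qquad R=\mathbb ER_n .$$
Subtracting $\rho(\xi_k)$ makes $R$ finite and changes no difference of risks. Let $B^0$ minimize $R$ over $\mathcal B$, and put $\mathcal E(A)=R(A)-R(B^0)$. The estimator $\hat B$ is any minimizer of $R_n(A)+\lambda\|A\|_*$ over $\mathcal B$.

Fix an arbitrary *oracle* $B\in\mathcal B$ and an integer $1\le s\le q$, and write $\Delta=\hat B-B$. Let $P$ and $Q$ project onto the first $s$ left and right singular vectors of $B$. Then $B=B^++B^-$, where $B^+=PBQ$ and $B^-=P^\perp BQ^\perp$. As in [1], define $\Omega=\Omega^++\Omega^-$ by
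$$\Omega^+(A)=\sqrt s\,\big(\|PA\|_F+\|AQ\|_F+\|PAQ\|_F\big),\qquad \Omega^-(A)=\|P^\perp AQ^\perp\|_* .$$
Given $\lambda>\lambda_\varepsilon>0$ and $\lambda_*\ge0$, put
$$\underline\lambda=\lambda-\lambda_\varepsilon,\qquad r=\lambda_*+2\lambda\|B^-\|_* .$$

### The theorems of Elsener and van de Geer

**Theorem 1** ([1, Theorems 3.1 and 3.2]). *Let $G$ be increasing and convex with $G(0)=0$, and let $H(v)=\sup_{u\ge0}(uv-G(u))$.*

*(a) Suppose that $\rho$ is differentiable and that, for all $A,A'\in\mathcal B$,*
$$R(A)-R(A')\ge\langle\nabla R(A'),A-A'\rangle+G(\|A-A'\|_F),$$
$$|\langle\nabla R_n(A)-\nabla R(A),A-B\rangle|\le\lambda_\varepsilon\Omega(A-B)+\lambda_* .$$
*Then, for $0\le\delta<1$,*
$$R(\hat B)-R(B)+\delta\underline\lambda\,\Omega(\Delta)\le H\big(3\sqrt s(\lambda+\lambda_\varepsilon+\delta\underline\lambda)\big)+r .$$

*(b) Suppose instead that, for all $A\in\mathcal B$,*
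$$\mathcal E(A)\ge G(\|A-B^0\|_F),\qquad |(R_n-R)(A)-(R_n-R)(B)|\le\lambda_\varepsilon\Omega(A-B)+\lambda_* .$$
*For $0<\delta<1$ put $K=2H\big(3\sqrt s(1+\delta)(\lambda+\lambda_\varepsilon)\big)+2\mathcal E(B)+r$. Then*
$$\delta\underline\lambda\,\Omega(\Delta)\le K,\qquad R(\hat B)-R(B)\le K/\delta+r .$$

In [1], the first bound of (b) has the larger right side $K+r$.

Theorem 1 assumes a bound on the empirical process. The unconditional results of [1] concern two cases.

* **Huber loss.** Here $\rho(x)=x^2$ for $|x|\le\kappa$ and $\rho(x)=2\kappa|x|-\kappa^2$ otherwise, so $L=2\kappa$. Assume $F(u+\kappa)-F(u-\kappa)\ge C^{-2}$ for $|u|\le2\eta$.
* **Absolute loss.** Here $\rho(x)=|x|$ and $L=1$. Assume that $F$ has a density that is at least $C^{-2}$ on $[-2\eta,2\eta]$.

**Theorem 2** (contains [1, Corollaries 3.1 and 3.2]). *In either case, let $n\le pq$, $0\le\delta<1$ and $\lambda>\lambda_\varepsilon\ge144L\sqrt{\log d/(nq)}$. With probability at least $1-e^{-p\log d}$,*
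$$R(\hat B)-R(B)+\delta\underline\lambda\,\Omega(\Delta)\le\tfrac92C^2pqs\,(\lambda+\lambda_\varepsilon+\delta\underline\lambda)^2+2\lambda\|B^-\|_* .\tag{1}$$

To compare, the noise level $\lambda_\varepsilon$ in [1] is at least $16C_0L\sqrt{\log d/(nq)}$, where $C_0$ is an unspecified absolute constant. So Theorem 2 applies with $C_0=9$. The failure probability in [1] is larger than ours by a factor $j_0+2$ that comes from peeling.

Corollary 3.1 of [1] is (1) for the Huber loss, with an extra $\lambda_*$ on the right. Corollary 3.2 states, for the absolute loss and $0<\delta<1$, that
$$\delta\underline\lambda\,\Omega(\Delta)\le\Lambda+2\mathcal E(B)+2r,\qquad R(\hat B)-R(B)\le\frac{\Lambda+2\mathcal E(B)+r}{\delta}+r,$$
where $\Lambda=6C^2pqs(1+\delta)^2(\lambda+\lambda_\varepsilon)^2$. Both bounds follow from (1), because its right side is at most $\Lambda+r$ and $R(\hat B)-R(B)\ge-\mathcal E(B)$.

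We obtain Theorem 2 from the following statement, which holds for every $n$.

**Theorem 3.** *Let $\rho$ be $L$-Lipschitz, and suppose that*
$$A\mapsto R(A)-\frac{\|A\|_F^2}{C^2pq}\quad\text{is convex on }\mathcal B.\tag{2}$$
*Let $h>0$, $\lambda_0=36L\sqrt{h/(npq)}$ and $\lambda_0\le\mu\le\lambda$. With probability at least $1-(n/h)2^de^{-h}$,*
$$R(\hat B)-R(B)+(\mu-\lambda_0)\Omega(\Delta)\le\tfrac92C^2pqs(\lambda+\mu)^2+2\lambda\|B^-\|_*+\frac{48L\eta h}{n}.$$

## 2. Previous proofs and what is new

The proof in [1] follows van de Geer [2]. Koltchinskii [3] had used the same tools to prove sharp oracle inequalities for smooth, strongly convex losses. Later work includes the following.

* Elsener and van de Geer [4] extend the deterministic sharp inequality to stationary points of nonconvex problems.
* Alquier, Cottet and Lecué [5] treat general Lipschitz losses. They compare $\hat B$ with an approximately low-rank risk minimizer $B^0$, rather than with an arbitrary oracle.
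* Chinot, Lecué and Lerasle [6] replace the peeling step of [5] by a homogeneity argument, again for comparison with $B^0$.
* Liu and Weng [7] remove the logarithm for a Huber estimator, under different noise assumptions and for $n\gtrsim q\log^4d$. They use the matrix concentration theory of Brailovskaya and van Handel.

Every earlier proof I know of a bound like (1) in this sampling model uses both a matrix concentration theorem and a concentration theorem for suprema of empirical processes. The proof below uses neither, and it invokes no result from the references.

| Step | In [1] | Here |
|---|---|---|
| Deterministic part | Subdifferential of the nuclear norm; two cases in each theorem | One inequality (Lemma 4), with no cases |
| Random matrix | Matrix Bernstein inequality | A 2×2 determinant (Lemma 5) |
| Exponential probability | Bousquet's inequality | Markov's inequality |
| Uniformity over $\mathcal B$ | Peeling | No separate step |
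| The two losses | Two different empirical processes | One argument |

The main new ingredient is Lemma 5. Since the matrices in $\mathcal B$ have bounded entries, we can afford to delete a few terms from the relevant random matrix. Once deletions are allowed, its norm is easy to bound with exponentially high probability.

Lemma 4 streamlines the standard deterministic argument. Used at the midpoint of $B$ and $\hat B$, it gives the leading constant 1 without differentiability. This answers the question in [1, Section 6].

**Credit for ideas.** That deletions regularize sparse random matrices is due to Feige and Ofek [8]; see also [9]. Our potential is a variant of the barrier method [10, 11, 12], and determinant weights have recently been used for graph signings [13]. Symmetrization and contraction are classical [14], and we prove the case we need. Comparing tails through positive parts appears in [15], and keeping a penalty inside the supremum appears in [16]. Comparison with a convex combination is used in [17, 18]. Additivity of the nuclear norm on orthogonal blocks is used in [19].

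## 3. The deterministic part

**Lemma 4.** *We have $\|\Delta\|_*\le\Omega(\Delta)$. Moreover, for $0<\tau\le1$ and $0\le\mu\le\lambda$,*
$$\frac{R_n(\hat B)-R_n(\hat B-\tau\Delta)}{\tau}+\mu\,\Omega(\Delta)\le3\sqrt s(\lambda+\mu)\|\Delta\|_F+2\lambda\|B^-\|_* .\tag{3}$$

*Proof.* In the identity $\Delta=P\Delta+\Delta Q-P\Delta Q+P^\perp\Delta Q^\perp$, the first three terms have rank at most $s$. This gives the first claim.

The matrix $P\hat BQ+P^\perp\hat BQ^\perp$ is the average of $\hat B$ and $(2P-I)\hat B(2Q-I)$, which have the same nuclear norm. Its two summands have orthogonal row spaces and orthogonal column spaces. Hence
$$\|\hat B\|_*\ge\|B^++P\Delta Q\|_*+\|B^-+P^\perp\Delta Q^\perp\|_*\ge\|B\|_*-2\|B^-\|_*-\Omega^+(\Delta)+\Omega^-(\Delta).$$
By optimality of $\hat B$ and convexity of the norm, the quotient in (3) is at most $\lambda(\|B\|_*-\|\hat B\|_*)$. So the left side of (3) is at most
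$$(\lambda+\mu)\Omega^+(\Delta)-(\lambda-\mu)\Omega^-(\Delta)+2\lambda\|B^-\|_* .$$
Finally, $\Omega^+(\Delta)\le3\sqrt s\|\Delta\|_F$. ∎

Theorems 1(a), 1(b) and 3 use (3) with $\tau\downarrow0$, $\tau=1$ and $\tau=\frac12$, respectively.

**Proof of Theorem 1.** Write $S=R(\hat B)-R(B)$.

(a) Let $\mu=\lambda_\varepsilon+\delta\underline\lambda$. The two hypotheses, followed by (3) with $\tau\downarrow0$, give
$$\begin{aligned}S+\delta\underline\lambda\,\Omega(\Delta)&\le\langle\nabla R_n(\hat B),\Delta\rangle+\mu\,\Omega(\Delta)+\lambda_*-G(\|\Delta\|_F)\\&\le3\sqrt s(\lambda+\mu)\|\Delta\|_F-G(\|\Delta\|_F)+r\\&\le H\big(3\sqrt s(\lambda+\mu)\big)+r .\end{aligned}$$

(b) Let $v=3\sqrt s(\lambda+\lambda_\varepsilon)$ and $\theta\in\{0,\delta\}$. The second hypothesis and (3), with $\tau=1$ and $\mu=\lambda_\varepsilon+\theta\underline\lambda$, give
$$S+\theta\underline\lambda\,\Omega(\Delta)\le(1+\theta)v\|\Delta\|_F+r .$$
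The triangle inequality through $B^0$, the definition of $H$ and the first hypothesis give
$$(1+\delta)v\|\Delta\|_F\le2H((1+\delta)v)+\mathcal E(\hat B)+\mathcal E(B)=K-r+S .$$
With $\theta=\delta$ we obtain $\delta\underline\lambda\,\Omega(\Delta)\le K$. With $\theta=0$ we obtain $(1+\delta)S\le K+S+\delta r$, that is, $S\le K/\delta+r$. ∎

## 4. Deleting a few terms from a random matrix

Let $\sigma_1,\dots,\sigma_n$ be independent uniform signs, independent of the data.

**Lemma 5.** *Let $h>0$. With probability at least $1-2^de^{-h}$, one can delete at most $3h$ terms from $\sum_k\sigma_kX_k$ so that the remaining sum has operator norm at most $6\sqrt{nh/(pq)}$.*

*Proof.* **The potential.** Put $\beta=\sqrt{hpq/(2n)}$. For $W\in\mathbb R^{p\times q}$ define
$$M(u,W)=\begin{pmatrix}uI_p&-W\\-W^T&uI_q\end{pmatrix},\qquad D(W)=\max_{u\ge\|W\|}e^{-\beta u}\det M(u,W)>0 .$$
The matrix $M(u,W)$ is positive definite exactly when $u>\|W\|$. If $w_1,\dots,w_q$ are the singular values of $W$, its determinant is $u^{p-q}\prod_j(u^2-w_j^2)$. This is at most $u^d$ for $u\ge\|W\|$, so
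$$D(W)\le e^{-\beta\|W\|/2}\max_{u\ge0}e^{-\beta u/2}u^d=2^de^{-\beta\|W\|/2}D(0).\tag{4}$$

The function maximized in $D(W)$ vanishes at $u=\|W\|$ and at infinity. Fix a maximizer $u>\|W\|$ and let $\Gamma=M(u,W)^{-1}$. The logarithmic derivative vanishes at $u$, which says that $\operatorname{tr}\Gamma=\beta$.

**Adding one term.** For $X=e_ie_j^T$ put
$$x=\Gamma_{ii}\,\Gamma_{p+j,p+j},\qquad g=\Gamma_{i,p+j}.$$
Since $\Gamma$ is positive definite, $y:=x-g^2\ge0$. The traces of the two diagonal blocks of $\Gamma$ add up to $\beta$, so their product is at most $\beta^2/4$. Thus, for uniform $X$,
$$\mathbb E\,x\le\frac{\beta^2}{4pq}=\frac h{8n}.\tag{5}$$

Adding $tX$ to $W$ changes only two entries of $M$, and
$$\frac{\det M(u,W+tX)}{\det M(u,W)}=\det\begin{pmatrix}1-tg&-t\,\Gamma_{p+j,p+j}\\-t\,\Gamma_{ii}&1-tg\end{pmatrix}=(1-tg)^2-t^2x .$$
Suppose $x\le\frac18$. For $|t|\le1$ this ratio is at least $1-2\sqrt x>0$, so by continuity $M(u,W+tX)$ stays positive definite. Hence $u$ is admissible in the definition of $D(W\pm X)$, and $D(W\pm X)\ge(1-y\mp2g)D(W)$. Averaging over a uniform sign $\sigma$,
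$$\mathbb E_\sigma\frac{D(W)}{D(W+\sigma X)}\le\frac{1-y}{(1-y)^2-4g^2}\le\frac1{1-4x}\le1+8x .\tag{6}$$
The second inequality uses $2y+4g^2\le4x$, and the third uses $x\le\frac18$.

**The deletion rule.** Start with $W=0$ and $N=0$. For $k=1,\dots,n$, compute $x$ from the current $W$ and $X=X_k$. If $x\le\frac18$, add $\sigma_kX_k$ to $W$. Otherwise delete this term and increase $N$ by one.

Given the past and $X_k$, step $k$ multiplies $2^N/D(W)$ by a factor whose mean is at most $1+8x$. For an added term this is (6). For a deleted term the factor is $2<1+8x$. By (4) and (5), the final values of $W$ and $N$ satisfy
$$\mathbb E\big[2^Ne^{\beta\|W\|/2}\big]\le2^d\,\mathbb E\frac{2^ND(0)}{D(W)}\le2^d\Big(1+\frac hn\Big)^n\le2^de^h .$$
By Markov's inequality, $2^Ne^{\beta\|W\|/2}\le e^{2h}$ with probability at least $1-2^de^{-h}$. On that event $N\le2h/\log2\le3h$ and $\|W\|\le4h/\beta\le6\sqrt{nh/(pq)}$. ∎

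## 5. The empirical process

**Lemma 6.** *Let $(f_A)_{A\in\mathcal B}$ be measurable functions with $f_B=0$ and*
$$|f_A(X,Y)-f_{A'}(X,Y)|\le\ell\,|\langle X,A-A'\rangle| .$$
*Let $h>0$. With probability at least $1-(n/h)2^de^{-h}$, for all $A\in\mathcal B$,*
$$\mathbb Ef_A(Z_1)-\frac1n\sum_kf_A(Z_k)\le12\ell\sqrt{\frac h{npq}}\,\|A-B\|_*+\frac{16\ell\eta h}n .$$

*Proof.* By scaling, take $\ell=1$. For a bounded function $w$ on $\mathcal B$ put
$$T(w)=\Big(\sup_{A\in\mathcal B}\,[w(A)-\pi(A)]\Big)_+,\qquad \pi(A)=12\sqrt{\frac{nh}{pq}}\,\|A-B\|_*+12\eta h .$$
The functional $T$ is convex. Regarding the sums below as functions of $A$, we claim that
$$\mathbb E\,T\Big(\sum_k[\mathbb Ef_A(Z_k)-f_A(Z_k)]\Big)\le\mathbb E\,T\Big(2\sum_k\sigma_kf_A(Z_k)\Big)\le\mathbb E\,T\Big(2\sum_k\sigma_k\langle X_k,A-B\rangle\Big).\tag{7}$$

For the first inequality, take an independent copy $(Z_k')$ of the data. By Jensen's inequality and symmetry, the left side is at most $\mathbb E\,T\big(\sum_k\sigma_k[f_A(Z_k')-f_A(Z_k)]\big)$. Now apply $T(w+w')\le\frac12T(2w)+\frac12T(2w')$.

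For the second inequality, write $\tilde w=w-\pi$. The identity $a_++b_+=\max\{0,a,b,a+b\}$ shows that $T(w+\psi)+T(w-\psi)$ equals
$$\max\Big\{0,\ \sup_A\big[\tilde w(A)+|\psi(A)|\big],\ \sup_{A,A'}\big[\tilde w(A)+\tilde w(A')+|\psi(A)-\psi(A')|\big]\Big\}.$$
By hypothesis, this does not decrease when $\psi(A)=2f_A(Z_k)$ is replaced by $2\langle X_k,A-B\rangle$. Make this replacement for one $k$ at a time, conditioning on everything except $\sigma_k$. This proves (7).

Always $|\langle X_k,A-B\rangle|\le2\eta$, so the last random variable in (7) is at most $4\eta n$. On the event of Lemma 5 it is zero. Indeed, if $W$ is the sum of the retained terms, then
$$2\sum_k\sigma_k\langle X_k,A-B\rangle\le2\|W\|\,\|A-B\|_*+2\cdot3h\cdot2\eta\le\pi(A).$$
So all three expectations in (7) are at most $4\eta n\,2^de^{-h}$. By Markov's inequality, the first random variable exceeds $4\eta h$ with probability at most $(n/h)2^de^{-h}$. Dividing by $n$ gives the claim. ∎

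## 6. The high-probability theorems

**Proof of Theorem 3.** Apply Lemma 6, with $\ell=3L$, to
$$f_A(X,Y)=2\rho\big(Y-\langle X,A\rangle\big)-2\rho\big(Y-\langle X,\tfrac12(A+B)\rangle\big).$$
Use (2) at the midpoint of $B$ and $\hat B$, then Lemma 6 at $A=\hat B$ together with $\|\Delta\|_*\le\Omega(\Delta)$:
$$\begin{aligned}R(\hat B)-R(B)+\frac{\|\Delta\|_F^2}{2C^2pq}&\le2\big[R(\hat B)-R(\hat B-\tfrac12\Delta)\big]\\&\le2\big[R_n(\hat B)-R_n(\hat B-\tfrac12\Delta)\big]+\lambda_0\Omega(\Delta)+\frac{48L\eta h}n .\end{aligned}$$
Add $(\mu-\lambda_0)\Omega(\Delta)$ to both sides and apply (3) with $\tau=\frac12$. The theorem then follows from
$$3\sqrt s(\lambda+\mu)\|\Delta\|_F-\frac{\|\Delta\|_F^2}{2C^2pq}\le\tfrac92C^2pqs(\lambda+\mu)^2 .\qquad∎$$

**Proof of Theorem 2.** Let $\varphi(u)=\mathbb E[\rho(\xi_1-u)-\rho(\xi_1)]$, so that
$$R(A)=\frac1{pq}\sum_{i,j}\varphi(A_{ij}-B^*_{ij}).$$
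In both cases $\varphi'$ is absolutely continuous. Almost everywhere, $\varphi''(u)$ equals $2[F(u+\kappa)-F(u-\kappa)]$ for the Huber loss and $2F'(u)$ for the absolute loss. Thus $\varphi''\ge2/C^2$ a.e. on $[-2\eta,2\eta]$, which proves (2). Since $|\varphi'|\le L$, integrating this bound also gives $\eta\le C^2L/4$.

Apply Theorem 3 with $h=4p\log d\ge1$ and $\mu=\lambda_0+\delta\underline\lambda$. Since $n\le pq\le d^p$ and $2^d\le d^{2p}$, the failure probability is at most $d^{-p}$. Moreover,
$$\lambda_0=72L\sqrt{\frac{\log d}{nq}}\le\frac{\lambda_\varepsilon}2,\qquad\frac{48L\eta h}n\le\frac{12C^2L^2h}n\le\tfrac92C^2pqs\,\lambda_0^2 .$$
In particular $\mu\le\lambda$. Now (1) follows from
$$(\lambda+\mu)^2+\lambda_0^2\le(\lambda+\mu+\lambda_0)^2\le(\lambda+\lambda_\varepsilon+\delta\underline\lambda)^2.\qquad∎$$

**Remark (the logarithm is unnecessary).** For either loss, let $n\le pq$, $t>0$ and $\operatorname{rank}B^0\le s$. In Theorem 3 take $B=B^0$, $h=d+t$ and $\lambda=\mu=\lambda_0$. The failure probability is at most $(d/4)(2/e)^de^{-t}\le e^{-t}$. Condition (2) at the midpoint and the minimality of $B^0$ give $\mathcal E(\hat B)\ge\|\hat B-B^0\|_F^2/(2C^2pq)$. So, for an absolute constant $c$, with probability at least $1-e^{-t}$,
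$$\frac{\|\hat B-B^0\|_F^2}{pq}\le c\,C^4L^2\,\frac{s(p+q+t)}n .$$
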